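\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\bk}{\Bbbk}
\newcommand{\C}{\mathscr{C}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\VI}{\mathrm{VI}}
\newcommand{\VIC}{\mathrm{VIC}}
\newcommand{\SI}{\mathrm{SI}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\OI}{\mathrm{OI}}
\newcommand{\FS}{\mathrm{FS}}
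\newcommand{\OS}{\mathrm{OS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}

\title[Koszul truncations and regularity]{Koszul truncations and regularity in representation stability theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a finite commutative ring. We prove that the regularity of a module over $\VI(R)$, $\VIC(R)$ or $\SI(R)$, with coefficients in any ring, is bounded in terms of the degrees of its generators and relations. Consequently its truncations have linear homology from a uniform point on. We give a linear bound in characteristic zero and show that none exists in the describing characteristic. We also prove that finitely generated modules over $\FS_\Gamma^{\op}$ and $\OS_\Gamma^{\op}$ have finite regularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to extend the Koszul property of the categories of representation stability from simple modules to arbitrary modules presented in finite degree, with no restriction on the coefficients. We fix terminology first.

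\subsection{Notations and conventions}\label{conventions}
Let $\bk$ be a ring. The objects of each category $\C$ considered here have degrees in $\Z_{\geqslant0}$, and non-invertible morphisms raise the degree. A \emph{module} is a functor from $\C$ to left $\bk$-modules. It is \emph{free} if it is a direct sum of modules $P_A=\bk\C(A,-)$, and \emph{bounded} if it vanishes in large degrees. The \emph{truncation} $M_{\geqslant s}$ is the submodule that equals $M$ in degrees $\geqslant s$ and is zero in lower degrees.

Let $H_0(M)(V)$ be the quotient of $M(V)$ by all images from lower degrees, and let $H_i$ be the left derived functors of $H_0$. Put
\[
t_i(M)=\sup\{\deg V : H_i(M)(V)\neq0\},\qquad \reg M=\sup_{i\geqslant0}\,(t_i(M)-i).
\]
We say that $M$ is \emph{presented in degree $\leqslant r$} if $t_0(M),t_1(M)\leqslant r$. Equivalently, $M$ is the cokernel of a map of free modules generated in degrees $\leqslant r$.

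We use the long exact homology sequence freely. It shows, for instance, that if two terms of a short exact sequence have finite regularity then so does the third. It also shows that if $t_j(M)\leqslant j+\rho$ for $j<i$, then $M$ has a free resolution whose $j$-th term is generated in degrees $\leqslant j+\rho$ for $j<i$.

Throughout, $R$ is a nonzero finite commutative ring. Following \cite{PS}, we consider:
\begin{itemize}
\item $\VI(R)$, the category of free $R$-modules of finite rank and split injections;
\item $\VIC(R)$, with the same objects, in which a morphism is an injection together with a chosen left inverse;
\item $\SI(R)$, the category of free $R$-modules of finite rank with a unimodular alternating form, and form-preserving maps.
\end{itemize}
The degree is the rank in the first two cases and half the rank in the third.

\subsection{Koszulity and regularity}
The main theorem of Gan and Li \cite[Theorem 1.3]{GL1} is a criterion for a directed category to be Koszul. They deduce from it that
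\begin{equation}\label{list}
\FI_\Gamma,\quad \OI_\Gamma,\quad \FI_d,\quad \OI_d,\quad \FS_\Gamma^{\op},\quad \OS_\Gamma^{\op},\quad \VI(\F_q)
\end{equation}
are Koszul over a field of characteristic zero, for $\Gamma$ a finite group. This means that a nonzero module concentrated in degree $s$ has regularity $s$.

For general modules the model result is the bound $\reg M\leqslant t_0(M)+t_1(M)-1$ of Church and Ellenberg \cite{CE}, where $M$ is an $\FI$-module and $H_0$ is omitted from the regularity. Gan and Li proved that finitely generated modules over the first four families in \eqref{list} have finite regularity \cite{GL2,GL3}.

For the linear categories less is known. When $q$ is invertible in $\bk$, Nagpal \cite{Nag} proved that finitely generated $\VI(\F_q)$-modules have finite regularity, Gan and Li \cite{GL4} obtained the Church--Ellenberg bound for them, and Gan and Ta \cite{GT} treated products of $\VI(\F_q)$. Finiteness without this hypothesis on $q$ is \cite[Question II]{GL3}. For $\VIC(\F_q)$ and $\SI(\F_q)$ in characteristic zero, Miller and Wilson \cite{MW} bound $t_i$ by about $3^{i-1}r$, where $r$ is the presentation degree. Their bound does not give finite regularity.

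Our main result covers all these linear categories at once.

\begin{theorem}\label{main1}
Let $\C$ be $\VI(R)$, $\VIC(R)$ or $\SI(R)$. For each $r\geqslant0$ there is an integer $\rho(r)$, depending only on $\C$ and $r$, with the following property. If $M$ is a $\C$-module over any ring $\bk$ and is presented in degree $\leqslant r$, then
\[
\reg M\leqslant\rho(r).
\]
Moreover, for $s\geqslant\rho(r)$ and all $i$, the module $H_i(M_{\geqslant s})$ is concentrated in degree $s+i$.
\end{theorem}

There is no finite generation hypothesis, and the proof uses no noetherianity theorem.

\begin{corollary}\label{cor1}
Let $\C$ be as in Theorem \ref{main1}.
\begin{enumerate}
\item Kernels and cokernels of maps between modules presented in finite degree are presented in finite degree.
\item If $\bk$ is commutative and noetherian, every finitely generated module has finite regularity.
\item Over any finite product of such categories, the regularity of a module is bounded in terms of its presentation degree.
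\end{enumerate}
\end{corollary}

Part (2) answers \cite[Question II]{GL3}. Part (1) is the degree-wise coherence that appears as a hypothesis in \cite[Theorem A]{MPP}.

\subsection{The size of the bound}
Let $\ell$ be the length of the ring $R$ if $\C=\VI(R)$, and twice this length in the other two cases.

\begin{theorem}\label{main2}
Let $\C$ be as in Theorem \ref{main1}.
\begin{enumerate}
\item If $\bk$ contains $\Q$ and $M$ is presented in degree $\leqslant r$, then
\[
\reg M\leqslant \ell(\ell+2)r+\ell+1.
\]
In particular $t_i(M)\leqslant i+8r+3$ for $\VIC(\F_q)$ and $\SI(\F_q)$.
\item Let $R=\F_q$ have characteristic $p$. For each $a\geqslant2$ there is a finitely generated module over $\F_p$, presented in degree $\leqslant 2a-1$, whose regularity is at least
\[
\frac{a^2}{2(p-1)\log_pq}-a.
\]
\end{enumerate}
\end{theorem}

Thus the Church--Ellenberg bound, and every other linear bound, fails in the describing characteristic. We do not determine the true order of growth of $\rho$ there.

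\subsection{Categories of surjections}
Two families in \eqref{list} remain.

\begin{theorem}\label{main3}
If $\bk$ is commutative and noetherian, every finitely generated module over $\FS_\Gamma^{\op}$ or $\OS_\Gamma^{\op}$ has finite regularity.
\end{theorem}

For these two families we prove no bound in terms of the presentation degree. Together with \cite{GL2,GL3}, our results strengthen every case of \eqref{list}.

\begin{corollary}\label{cor2}
Let $\bk$ be a field of characteristic zero, and let $\C$ be a category in \eqref{list} or in Theorem \ref{main1}. If $M$ is finitely generated, then $M_{\geqslant s}$ has a linear projective resolution for all large $s$.
\end{corollary}

\subsection{Structure of the paper}
Section \ref{marked} introduces marked modules and proves the connectivity results we need. Section \ref{polynomial} shows that polynomial marked modules have finite regularity. Section \ref{localization} reduces all modules to these and proves Theorem \ref{main1}; the key step is Lemma \ref{exact}. Theorems \ref{main2} and \ref{main3} are proved in Sections \ref{size} and \ref{surjections}.

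Several ingredients have earlier sources. Induction by shift and derivative comes from \cite{CE,GL1,GL2,GL3}. The homology of polynomial modules without markings is studied in \cite{MPP}. Marked modules are analogues of Djament's Grassmannian functors \cite{Dj}, and the functors $\Psi_d$ below resemble Brauer quotients. Further credits are given where they apply.

\section{Marked modules}\label{marked}

This section develops a criterion for finite regularity. \emph{In Sections \ref{marked}--\ref{size}, $\C$ is $\VI(R)$, $\VIC(R)$ or $\SI(R)$, and $J$ is the Jacobson radical of $R$.}

\subsection{Blocks and markings}
Let $X$ be the object of degree one. Since $R$ is a product of local rings, every object is isomorphic to some $X^n=X^{\oplus n}$, and $G_n=\Aut(X^n)$ acts transitively on $\C(X^m,X^n)$. In particular, a subgroup of $M(V)$ killed by one morphism $V\to V'$ is killed by every morphism $V\to V''$ with $\deg V''\geqslant\deg V'$.

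For $\VI$ and $\SI$ put $E(V)=V^*$ and $\Lambda=R$. For $\VIC$ put $E(V)=V^*\oplus V$, a module over $\Lambda=R\times R$. A morphism $f:A\to V$ induces a surjection $f^*:E(V)\to E(A)$, and is determined by it. The $R$-module $E(X)$ has length $\ell$.

Let $x_i,y_i$ be the standard basis of $E(X^n)$. For $\VI$ we set $y_i=0$, and for $\VIC$ we take $x_i\in V^*$ and $y_i\in V$. The maps $f^*$ are exactly the surjective $\Lambda$-linear maps preserving $\sum x_i\wedge y_i$. For $\VIC$ and $\SI$, the module $E(V)$ carries the symplectic form for which $x_i,y_i$ is a symplectic basis.

A \emph{block} of $E(V)$ is the kernel $K$ of some $f^*$, and its \emph{rank} is $\deg V-\deg A$. For $\VI$ the blocks are the free direct summands. In the other cases they are the $R$-free $\Lambda$-submodules on which the form is unimodular. Blocks $K$ correspond to subobjects $V_K$ of $V$, with $E(V_K)=E(V)/K$. Every block has a complementary block, and complements are always taken orthogonal when there is a form. A complement gives $V\cong V_K\oplus X^{\rk K}$ with $K=E(X^{\rk K})$.

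A \emph{marking} of $V$ is a $\Lambda$-submodule $L\subset E(V)$. Its \emph{colength} is the length of the $R$-module $E(V)/L$. For a maximal ideal $\m$ of $R$, consider the image of $L$ in $E(V)/\m E(V)$. Take its dimension for $\VI$, and half the rank of the form on it otherwise. The \emph{genus} $g(L)$ is the minimum of these numbers over all $\m$. Linear algebra over the residue fields gives the following.
\begin{itemize}
\item[(G1)] A block $K\subset L$ has $g(K)=\rk K$ and $g(L/K)=g(L)-\rk K$. If $g(L)\geqslant1$, then $L$ contains a block of rank one.
\item[(G2)] If $L'\subset L$ and each $(L/L')_\m$ has length $\leqslant c$, then $g(L')\geqslant g(L)-c$. In particular, a marking of colength $c$ has genus $\geqslant\deg V-c$.
\item[(G3)] Let $V=W\oplus X$, $B=E(X)=Rx\oplus Ry$ and $B^\circ=Jx\oplus Ry$. A block $K\subset E(W)\oplus B^\circ$ projects isomorphically onto a block $K'$ of $E(W)$. Hence $K+B=K'\oplus B$ is a block of rank $\rk K+1$.
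\end{itemize}
For (G3), note that modulo $J$ the projection changes neither the Gram matrix of a basis of $K$ nor, in the case of $\VI$, the basis itself.

Let $U_s(L)$ be the poset of blocks in $L$ with rank between $1$ and $s$. Let $U(L)=U_{g(L)}(L)$ be the poset of all nonzero blocks in $L$. The next result is a variant of the theorems of Solomon--Tits, Charney \cite{Cha} and van der Kallen--Looijenga \cite{KL}. The null-homotopy in its proof is taken from \cite{KL}.

\begin{proposition}\label{conn}
If $0\leqslant s\leqslant g(L)$, then $U_s(L)$ is $(s-2)$-connected.
\end{proposition}

\begin{proof}
We use induction on $s$. The case $s\leqslant1$ follows from (G1). For $s\geqslant2$, choose a block $B\subset L$ of rank one, write $V=W\oplus X$ and $L=L_0\oplus B$ as in (G3), and put $L_1=L_0\oplus B^\circ$.

The subposet $U'=U_{s-1}(L_1)$ of $U_s(L)$ is nonempty and closed downwards. Add the remaining elements to it in order of decreasing rank. When $K$ of rank $k$ is added, its link is the join of $U_{k-1}(K\cap L_1)$ and $U_{s-k}(L/K)$. By (G1), (G2) and induction, these posets are $(k-3)$-connected and $(s-k-2)$-connected, so the link is $(s-3)$-connected. Hence the pair $(U_s(L),U')$ is $(s-2)$-connected.

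By (G3), the relations $K\subset K+B\supset B$ show that $U'\to U_s(L)$ is null-homotopic. The result follows.
\end{proof}

\subsection{Homology}
A \emph{system} on $L$ is a contravariant functor $G$ from the poset of all blocks in $L$ to $\bk$-modules. Let $H_*(L;G)$ be the homology of the complex
\[
C_i(L;G)=\bigoplus_{0=K_0\subsetneq K_1\subsetneq\dots\subsetneq K_i\subset L}G(K_i),\qquad \partial=\sum_{j=1}^i(-1)^j\partial_j.
\]
Here $\partial_j$ omits $K_j$, and $\partial_i$ also applies $G(K_i)\to G(K_{i-1})$. A system on $L$ restricts to a system on each $L'\subset L$ and on each $L/K$.

A module $M$ gives the system $K\mapsto M(V_K)$, and
\begin{equation}\label{bar}
H_i(M)(V)=H_i(E(V);M).
\end{equation}
Indeed, the complex is exact in $M$ and has the correct $H_0$. For $M=P_A$ it is the sum, over $f:A\to V$, of the shifted augmented chain complexes of the posets $U(\ker f^*)$, each of which is a cone or empty. By \eqref{bar}, regularity depends only on the underlying functor to abelian groups.

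\begin{lemma}\label{perm}
Suppose that the modules $M(V)$ have bases which morphisms map injectively to one another. Suppose that for each basis element $b$ of $M(V)$ there is a marking $L_b$ of colength $\leqslant c$ such that $b$ comes from $V_K$ if and only if $K\subset L_b$. Then $\reg M\leqslant c$.
\end{lemma}

\begin{proof}
We have $H_i(M)(V)=\bigoplus_b\widetilde H_{i-1}(U(L_b);\bk)$. By Proposition \ref{conn} and (G2), this vanishes for $i<\deg V-c$.
\end{proof}

\begin{lemma}\label{restrict}
Let $L'\subset L$ be markings such that each $(L/L')_\m$ has length $\leqslant1$, and let $G$ be a system on $L$. Suppose that $H_i(L/K;G)=0$ for all nonzero blocks $K\subset L$ and all $i<h-\rk K$. Then $H_i(L';G)\to H_i(L;G)$ is surjective for $i<h$.
\end{lemma}

\begin{proof}
Filter $C(L;G)/C(L';G)$ by the rank of the first block $K$ of the chain that is not contained in $L'$. The graded pieces are sums of tensor products of $C(L/K;G)$ with the augmented integral chain complex of $U(K\cap L')$, shifted up by two. The latter complex is free, and by Proposition \ref{conn} it has no homology below degree $\rk K$. So the quotient complex has no homology below degree $h$.
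\end{proof}

\subsection{A criterion for finite regularity}
For a morphism $f:A\to V$ and a marking $N$ of $A$, put $f_*N=(f^*)^{-1}(N)$. This marking of $V$ has the same colength as $N$.

\begin{definition}
A \emph{marked module of colength $d$} is a module $F$ with decompositions $F(V)=\bigoplus_NF(V,N)$, indexed by the markings of colength $d$, such that $fF(A,N)\subset F(V,f_*N)$. Let $F_N$ be the system $K\mapsto F(V_K,N/K)$ on $N$. We call $F$ \emph{$\rho$-acyclic} if
\[
H_i(L;F_N)=0\qquad\text{for all $V$, all $L\subset N$ and all $i<g(L)-\rho$},
\]
and \emph{tame} if it is $\rho$-acyclic for some $\rho$.
\end{definition}

Every module is a marked module of colength $0$. By \eqref{bar} we have $H_i(F)(V)=\bigoplus_NH_i(N;F_N)$. Hence, by (G2),
\begin{equation}\label{acyclic}
F\text{ is $\rho$-acyclic}\quad\Longrightarrow\quad\reg F\leqslant\rho+d.
\end{equation}
If two terms of a short exact sequence of marked modules are tame, so is the third.

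\begin{lemma}\label{bounded}
A marked module $F$ that vanishes in degrees $>\rho$ is $\rho$-acyclic. In particular, a module vanishing in degrees $>\rho$ has regularity $\leqslant\rho$.
\end{lemma}

\begin{proof}
Filter $C(L;F_N)$ by the rank $k$ of the last block $K$. Since $U_{k-1}(K)$ is $(k-3)$-connected, the piece belonging to $K$ has no homology below degree $k$. It is zero unless $k\geqslant\deg V-\rho\geqslant g(L)-\rho$.
\end{proof}

For a marked module $F$, define marked modules of the same colength by
\[
SF(V,N)=F(V\oplus X,N\oplus E(X)),\qquad DF=\coker(F\to SF),
\]
where the map is induced by the inclusion $V\to V\oplus X$.

\begin{lemma}\label{shift}
If $F$ is presented in finite degree, then so are $SF$ and $DF$.
\end{lemma}

\begin{proof}
The module $SF$ is a direct summand of $F(-\oplus X)$. Lemma \ref{perm}, with $L_f=E(V)\cap\ker f^*$, shows that $\reg P_A(-\oplus X)\leqslant\ell\deg A$. Now shift a free presentation of $F$.
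\end{proof}

\begin{proposition}\label{derivative}
Let $F$ be a marked module on which all morphisms act injectively, and let $\rho\geqslant0$. If $DF$ is $(\rho-1)$-acyclic, then $F$ is $\rho$-acyclic.
\end{proposition}

\begin{proof}
Let $V=W\oplus X$, $B$ and $B^\circ$ be as in (G3). Let $N=N_0\oplus B$ be a marking of colength $d$, and let $L_0\subset N_0$ be a marking of $W$. By (G3) there is an exact sequence of systems on $L_0\oplus B^\circ$,
\[
0\to G\to F_N\to Q\to0,\qquad G(K)=F_N(K+B).
\]

\emph{Step 1.} We claim that for all such data and every $\Lambda$-submodule $B'\subset B^\circ$,
\begin{equation}\label{claim}
H_i(L_0\oplus B';Q)=0\qquad\text{for }i<g(L_0)-\rho+1.
\end{equation}
We use induction on $g(L_0)$, and then on $|B'|$. On $L_0$ the system $Q$ is $(DF)_{N_0}$, so the case $B'=0$ is the hypothesis.

Let $B'\neq0$, and let $K$ be a nonzero block in $L_0\oplus B'$. By (G3), $K$ is the graph of a map $K'\to B'$, where $K'\subset L_0$ is a block. Choose a complement $E'$ of $K'$ in $E(W)$. Then
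\[
E(V)=K\oplus E'\oplus B,\qquad L_0\oplus B'=K\oplus(L_0\cap E')\oplus B'.
\]
The images of $E'$ and $B$ are complementary blocks of $E(V_K)$. The images of $x$ and $y$ form a standard basis of the second one, after $y$ is multiplied by a unit, and this rescaling does not change $B^\circ$. Thus $(L_0\oplus B')/K$, with the restriction of $Q$, comes from data of the same kind on $V_K$. In these data $L_0$ is replaced by $L_0\cap E'$, which has genus $g(L_0)-\rk K$.

By the first induction, Lemma \ref{restrict} applies with $h=g(L_0)-\rho+1$ to the inclusion $L_0\oplus B''\subset L_0\oplus B'$, where $B''$ is a maximal submodule of $B'$. The second induction now gives \eqref{claim}.

\emph{Step 2.} Let $L\subset N$ be arbitrary, and put $h=g(L)-\rho$. We prove that $H_i(L;F_N)=0$ for $i<h$ by induction on $g(L)$. There is nothing to prove if $g(L)=0$. Otherwise choose a block $B\subset L$ of rank one, write $L=L_0\oplus B$, and put $L_1=L_0\oplus B^\circ$. For $i<h$, both maps
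\[
H_i(L_1;G)\to H_i(L_1;F_N)\to H_i(L;F_N)
\]
are surjective: the first by \eqref{claim}, and the second by Lemma \ref{restrict} and induction. Their composite is zero, because
\[
(K_0,\dots,K_i;z)\longmapsto\sum_{j=0}^i(-1)^j(K_0,\dots,K_j,K_j+B,\dots,K_i+B;z)
\]
is, up to sign, a null-homotopy of $C(L_1;G)\to C(L;F_N)$.
\end{proof}

\section{Polynomial marked modules}\label{polynomial}

Here we define polynomial marked modules, and show that they are tame when they are presented in finite degree.

\subsection{Insertion operators}
For $\mu\in E(V)$, let $\mu^+$ and $\mu^-$ be its components in $V^*$ and $V$ in the case of $\VIC$. In the other cases put $\mu^+=\mu$ and $\mu^-=0$. Write $x',y',x'',y''$ for the standard basis of $E(X^2)$. Define $e_\mu:V\to V\oplus X^2$ by requiring $e_\mu^*$ to be the identity on $E(V)$ and to send
\[
x'\mapsto\mu^+,\qquad y'\mapsto0,\qquad x''\mapsto0,\qquad y''\mapsto\mu^-.
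\]
For $\mu=(\mu_1,\dots,\mu_n)\in E(V)^n$, define $e_\mu:V\to V\oplus X^{2n}$ by using $\mu_i$ in the $i$-th copy of $X^2$. Thus $e_0$ is the standard inclusion. These morphisms have four properties.
\begin{itemize}
\item[(I1)] For $f:A\to V$ we have $e_\mu f=(f\oplus\id)\,e_{f^*\mu}$.
\item[(I2)] The element $\lambda_i=x_i'+y_i''$ satisfies $e_\mu^*\lambda_i=\mu_i$.
\item[(I3)] For $\gamma\in\mathrm{GL}_n(\Z)$ and $\nu\in E(V)^n$, there is an automorphism $\tau$ of $V\oplus X^{2n}$ with $\tau e_\mu=e_{\gamma\mu+\nu}$ for all $\mu$.
\item[(I4)] If a marking $N$ contains every $\mu_i$, then $(e_\mu)_*N=(e_0)_*N$.
\end{itemize}
Only (I3) needs comment. Let $\gamma$ act on $(x_i')$ and $(y_i'')$, and by its inverse transpose on $(y_i')$ and $(x_i'')$. To translate one entry by $\nu=\nu^+=\sum_j(a_jx_j+b_jy_j)$, let $\tau^*$ send
\[
x'\mapsto x'+\nu,\qquad x_j\mapsto x_j+b_jy',\qquad y_j\mapsto y_j-a_jy'
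\]
and fix the other basis elements. Translation by $\nu^-$ is symmetric.

For $T\subset\{1,\dots,n\}$, let $\mu_T$ be obtained from $\mu$ by setting the entries outside $T$ equal to zero. Put
\[
\delta_\mu=\sum_T(-1)^{|T|}e_{\mu_T}.
\]
By (I1) we have $\delta_\mu f=(f\oplus\id)\delta_{f^*\mu}$. The terms cancel in pairs if some entry of $f^*\mu$ is zero, so
\begin{equation}\label{kill}
\delta_\mu f=0\qquad\text{if some }\mu_i\in\ker f^*.
\end{equation}

\begin{definition}
A marked module $F$ is \emph{polynomial of degree $<n$} if $\delta_\mu F(V,N)=0$ for all $V$ of large degree, all $N$, and all $\mu\in N^n$. For $n=0$ this means that $F$ is bounded.

A module $M$ is \emph{negligible} if each $M(V)$ is killed by some morphism out of $V$.
\end{definition}

Negligible modules are closed under submodules, quotients and extensions.

\begin{lemma}\label{test}
Let $F$ be a marked module, and let $V$ be an object with $\deg V\geqslant t_0(F)$. Suppose that for all $N$ and all $\mu\in N^n$, the group $\delta_\mu F(V,N)$ is killed by some morphism. Then $F$ is polynomial of degree $<n$. In particular, a negligible module generated in finite degree is bounded.
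\end{lemma}

\begin{proof}
If $\deg V'\geqslant\deg V$, then $F(V',N')$ is spanned by the groups $fF(V,N)$ with $f_*N=N'$. We have $\delta_\mu f=(f\oplus\id)\delta_{f^*\mu}$, and $f\oplus\id$ kills each of the finitely many groups $\delta_{f^*\mu}F(V,N)$ once $\deg V'$ is large.
\end{proof}

\subsection{Tameness}

\begin{lemma}\label{lower}
If $F$ is generated in finite degree and is polynomial of degree $<n$, with $n\geqslant1$, then $DF$ is polynomial of degree $<n-1$.
\end{lemma}

\begin{proof}
The proof of Lemma \ref{shift} shows that $DF$ is generated in finite degree. Take $V$ of large degree, $z\in SF(V,N)$ and $\mu\in N^{n-1}$. Put $W=V\oplus X^{2n-2}$ and $w=\delta_\mu z\in F(W\oplus X)$. Let $x,y$ be the basis of $E(X)$ for the last summand. For $\nu\in E(X)$ we have, after reordering summands,
\[
(e_0-e_\nu)w=\delta_{(\mu,\nu)}z=0.
\]
Let $u=e_0w\in F(W\oplus X\oplus X^2)$. Define automorphisms $\alpha$ and $\beta$ by
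\[
\alpha^*:\ x'\mapsto x'+x,\ \ y\mapsto y-y';\qquad\qquad\beta^*:\ x\mapsto x-x',\ \ y'\mapsto y'+y,
\]
the other basis elements being fixed. Then $\alpha e_0=e_x$, and $\beta e_0=\pi e_y$ for some automorphism $\pi$ of $X^2$. Since $\pi e_0=e_0$, both $\alpha$ and $\beta$ fix $u$. Hence $u=\alpha\beta\alpha e_0w$.

Now $(\alpha\beta\alpha)^*$ sends $x$ to $-x'$ and $y$ to $-y'$. So $(\alpha\beta\alpha e_0)^*$ kills $x$ and $y$, and $u$ comes from $F(W\oplus X^2)$. In other words, $e_0$ kills the class of $w$ in $DF(W)$. Lemma \ref{test} completes the proof.
\end{proof}

\begin{proposition}\label{tame}
Let $F$ be a polynomial marked module presented in finite degree. Then $F$ is tame, and the kernel of $F\to SF$ is bounded.
\end{proposition}

\begin{proof}
Let $F$ have degree $<n$, and use induction on $n$. The case $n=0$ is Lemma \ref{bounded}. For $n\geqslant1$, the module $DF$ is tame by Lemmas \ref{shift} and \ref{lower} and induction, so $t_2(DF)<\infty$.

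Let $Z$ and $F'$ be the kernel and the image of $F\to SF$. Then
\[
t_1(F')\leqslant\max\{t_1(SF),t_2(DF)\}<\infty,\qquad t_0(Z)\leqslant\max\{t_0(F),t_1(F')\}<\infty.
\]
As $Z$ is negligible, it is bounded.

For large $c$, all morphisms therefore act injectively on $F_{\geqslant c}$. The map $D(F_{\geqslant c})\to DF$ has bounded kernel and cokernel, so $D(F_{\geqslant c})$ is tame. By Proposition \ref{derivative}, $F_{\geqslant c}$ is tame, and hence so is $F$.
\end{proof}

\section{Localization at markings}\label{localization}

In this section we approximate an arbitrary module by polynomial marked modules and prove Theorem \ref{main1}.

\subsection{The functors $\Psi_d$}
For a module $M$ and a marking $N$ of $V$, put
\[
M_N(V)=\sum_{\substack{f:A\to V\\ \ker f^*\not\subset N}}fM(A),\qquad \Psi M(V,N)=M(V)/M_N(V).
\]
Let $\Psi_dM(V)$ be the sum of the $\Psi M(V,N)$ over the markings of colength $d$. A morphism $f:V\to V'$ maps $M_N(V)$ into $M_{f_*N}(V')$, so $\Psi_dM$ is a marked module.

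The projections define a map of modules $\eta:M\to\Psi_dM$. Indeed, if a marking $N'$ of $V'$ is not of the form $f_*N$, then $\ker f^*\not\subset N'$, and so $fM(V)\subset M_{N'}(V')$.

The functor $\Psi_d$ is right exact, preserves direct sums, and preserves negligible modules. Also $\Psi_0M=M$. The module $\Psi_dP_A$ has as basis the pairs $(f,N)$ with $\ker f^*\subset N$. It is therefore a sum of copies of $P_A$, one for each marking of $A$ of colength $d$. Hence, if $M$ is presented in degree $\leqslant r$, then so is $\Psi_dM$, and $\Psi_dM=0$ for $d>\ell r$.

The following lemma says that $\Psi_d$ is exact modulo negligible modules, whatever the coefficient ring.

\begin{lemma}\label{exact}
For a submodule $M'\subset M$, the kernel of $\Psi_dM'\to\Psi_dM$ is negligible.
\end{lemma}

\begin{proof}
Fix $V$ and one of its finitely many markings $N$. Let $\mu=(\mu_1,\dots,\mu_n)$ list the elements of $E(V)\setminus N$. By \eqref{kill}, $\delta_\mu$ kills $M_N(V)$. So every $z\in M'(V)\cap M_N(V)$ satisfies
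\[
e_0z=-\sum_{T\neq\emptyset}(-1)^{|T|}e_{\mu_T}z.
\]
If $i\in T$, then $\lambda_i-\mu_i\in\ker e_{\mu_T}^*$ by (I2). This element is not in $(e_0)_*N$, because $e_0^*(\lambda_i-\mu_i)=-\mu_i\notin N$. Thus every term on the right lies in $M'_{(e_0)_*N}(V\oplus X^{2n})$, and $e_0$ kills the class of $z$ in $\Psi M'(V,N)$.
\end{proof}

\begin{definition}
A module $M$ has \emph{level $\leqslant d$} if $\Psi_cM$ is negligible for every $c>d$.
\end{definition}

By Lemma \ref{exact}, modules of level $\leqslant d$ are closed under submodules, quotients and extensions. Level $\leqslant-1$ is the same as negligible. A module presented in degree $\leqslant r$ has level $\leqslant\ell r$.

\begin{lemma}\label{drop}
If $M$ has level $\leqslant d$, with $d\geqslant0$, then the kernel and cokernel of $\eta:M\to\Psi_dM$ have level $\leqslant d-1$.
\end{lemma}

\begin{proof}
We have $M_N(V)+M_{N'}(V)=M_{N\cap N'}(V)$. Hence, for $N'$ of colength $c$,
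\[
\Psi(\Psi_dM)(V,N')=\bigoplus_{N\text{ of colength }d}\Psi M(V,N\cap N').
\]
Let $c\geqslant d$. Then $N\cap N'$ has colength $>d$ unless $N=N'$, so the summands with $N\neq N'$ form a negligible submodule of $\Psi_c\Psi_dM$. If $c>d$, both the source and the target of $\Psi_c\eta$ are negligible. If $c=d$, the component of $\Psi_c\eta$ in the summands with $N=N'$ is the identity.

In either case $\Psi_c\eta$ has negligible kernel and cokernel. The claim for $\coker\eta$ follows from right exactness, and the claim for $\ker\eta$ follows from Lemma \ref{exact}.
\end{proof}

\begin{lemma}\label{nilpotent}
If $M$ is presented in finite degree and has level $\leqslant d$, with $d\geqslant0$, then $F=\Psi_dM$ is polynomial.
\end{lemma}

\begin{proof}
The modules $\Psi_cM$ with $c>d$ are bounded by Lemma \ref{test}, and only finitely many of them are nonzero. Choose $V$ with $\deg V\geqslant t_0(F)$ at which they all vanish, and fix a marking $N$ of colength $d$.

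Let $\mathfrak a\subset\Q[\xi_\nu:\nu\in N]$ be spanned by the monomials $\xi_{\mu_1}\cdots\xi_{\mu_n}$ for which $\delta_\mu F(V,N)=0$. By (I3) this condition does not depend on the order of the entries of $\mu$. Since $\delta_{(\mu,\nu)}=(e_0-e_\nu)\delta_\mu$, the space $\mathfrak a$ is a monomial ideal. It has two further properties.

(a) \emph{For each monomial $b$, the set $N_b=\{\nu:b\xi_\nu\in\mathfrak a\}$ is an additive subgroup of $N$.} Indeed $0\in N_b$, and $\delta_{(\mu,\nu+\nu')}=\delta_{(\mu,\nu)}+\tau\delta_{(\mu,\nu')}$, where $\tau$ translates the last entry by $\nu$.

(b) \emph{For each proper additive subgroup $N'\subset N$, we have $\prod_{\nu\in N\setminus N'}\xi_\nu\in\mathfrak a$.} To see this, let $N''$ be the largest marking contained in $N'$. It has colength $>d$, so $M(V)=M_{N''}(V)$. Thus $F(V,N)$ is spanned by images of morphisms $f$ with $\ker f^*\subset N$ and $\ker f^*\not\subset N''$. As $\ker f^*$ is a marking, it contains an element of $N\setminus N'$. Now (b) follows from \eqref{kill}.

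An associated prime of a monomial ideal is generated by variables and has the form $(\mathfrak a:b)$ for a monomial $b$. It is therefore generated by the $\xi_\nu$ with $\nu\in N_b$. It contains $\mathfrak a$, so (a) and (b) force $N_b=N$. Hence $\mathfrak a$ contains all monomials of some degree $n$. One $n$ serves for all of the finitely many $N$, and Lemma \ref{test} applies.
\end{proof}

\subsection{The regularity theorem}

\begin{proof}[Proof of Theorem \ref{main1}]
We first show, by induction on $d$, that a module $M$ of level $\leqslant d$ that is presented in finite degree has finite regularity. If $d=-1$, then $M$ is bounded and Lemma \ref{bounded} applies.

Let $d\geqslant0$, and consider $\eta:M\to\Psi_dM$. The target has finite regularity by Lemma \ref{nilpotent}, Proposition \ref{tame} and \eqref{acyclic}. The cokernel is presented in finite degree and has level $\leqslant d-1$ by Lemma \ref{drop}, so it has finite regularity. Hence so does $\im\eta$. In particular $t_1(\im\eta)$ and $t_2(\im\eta)$ are finite, so $\ker\eta$ is presented in finite degree. It has level $\leqslant d-1$, so it too has finite regularity. Therefore $\reg M<\infty$.

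Suppose next that there were modules $M_j$, over any rings, presented in degree $\leqslant r$ and with $\reg M_j\to\infty$. Regard them as modules over $\Z$, as \eqref{bar} allows. Their direct sum would be presented in degree $\leqslant r$ and have infinite regularity, a contradiction. So $\rho(r)$ exists.

Finally, let $s\geqslant\reg M$. Lemma \ref{bounded} gives $\reg(M/M_{\geqslant s})\leqslant s-1$, whence $\reg M_{\geqslant s}\leqslant s$. By \eqref{bar}, $H_i(M_{\geqslant s})$ also vanishes in degrees $<s+i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
(1) The cokernel is presented in finite degree, so it has finite regularity. The same then holds for the image and for the kernel.

(2) Over such a ring, submodules of finitely generated modules are finitely generated \cite{PS}. So $M$ is presented in finite degree.

(3) We use induction on the number of factors. Let $M$ be a $\C\times\C'$-module presented in degree $\leqslant r$, and let $\rho$ and $\rho'$ be the bounds for $\C$ and $\C'$ in this degree. The $\C'$-module $H_i^{\C}(M)(V,-)$ vanishes unless $\deg V\leqslant i+\rho$. By \eqref{bar}, it is the homology of a complex of $\C'$-modules presented in degree $\leqslant r$. The cokernels of the differentials have regularity $\leqslant\rho'$, so the images have regularity $\leqslant\rho'+1$ and the homology has regularity $\leqslant\rho'+2$. The spectral sequence $H_j^{\C'}H_i^{\C}(M)\Rightarrow H_{i+j}(M)$ gives $\reg M\leqslant\rho+\rho'+2$.
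\end{proof}

\section{Upper and lower bounds}\label{size}

This section contains the proof of Theorem \ref{main2}.

\subsection{Characteristic zero}
\emph{In this subsection $\bk=\Q$.} By \eqref{bar}, this is no loss of generality.

\begin{lemma}\label{constant}
Let $F$ be a polynomial marked module of colength $d$, presented in finite degree. Then there is a map $F\to F'$ with bounded kernel and cokernel such that $\reg F'\leqslant d$.
\end{lemma}

\begin{proof}
Let $F$ have degree $<n$, with $n\geqslant1$. Take $V$ of large degree and $z\in F(V,N)$. By (I3), the kernel of the map $[\mu]\mapsto e_\mu z$ is a $\mathrm{GL}_n(\Z)$-stable ideal of the group algebra $\Q[N^n]$.

Let $(\chi_1,\dots,\chi_n)$ be a complex character of $N^n$ that vanishes on this ideal. Some $\chi_i$ is trivial, since every $\delta_\mu$ kills $z$. If some $\chi_j$ were nontrivial, multiplying all the trivial components by $\chi_j$ would give another such character with no trivial component. So only the trivial character vanishes on the ideal, and $e_\mu z=e_0z$ for all $\mu\in N^n$. By Lemma \ref{test}, $F$ has degree $<1$.

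Lemma \ref{lower} and Proposition \ref{tame} now show that $F\to SF$ is bijective in large degrees. Take $F'=S^cF$ with $c$ large. Then morphisms act injectively on $F'$ and $DF'=0$. Proposition \ref{derivative} and \eqref{acyclic} give $\reg F'\leqslant d$.
\end{proof}

We control negligible modules by coinvariants, following the method of weight and stability degree in \cite{CEF,MW}. Fix $r$, and put
\[
w=\ell r,\qquad s=w+\ell(w+1)+1.
\]
For $n\geqslant w$, let $G_{n-w}$ act on the last $n-w$ summands of $X^n$, and let $\overline M_n$ denote its coinvariants in $M(X^n)$. Call $M$ \emph{admissible} if:
\begin{itemize}
\item[(A1)] for $n\geqslant w$, every irreducible $G_n$-constituent of $M(X^n)$ has nonzero $G_{n-w}$-invariants;
\item[(A2)] for $n\geqslant s$, the inclusion $\iota:X^n\to X^{n+1}$ induces a bijection $\overline M_n\to\overline M_{n+1}$.
\end{itemize}
Coinvariants are exact, so kernels and cokernels of maps of admissible modules are admissible.

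\begin{lemma}\label{admissible}
If $t_0(M)\leqslant w$ and $t_1(M)\leqslant w+1$, then $M$ is admissible.
\end{lemma}

\begin{proof}
For $m\leqslant w$, the stabilizer of the inclusion $X^m\to X^n$ contains $G_{n-w}$. So $P_{X^m}$ and its quotients satisfy (A1). It remains to prove (A2) for $P_{X^m}$ with $m\leqslant w+1$.

Let $n\geqslant s$, let $Y$ be the sum of the last $n+1-w$ summands of $X^{n+1}$, and put $B=\ker\iota^*$. For $f:X^m\to X^{n+1}$, the marking $L_f=E(Y)\cap\ker f^*$ of $Y$ has colength $\leqslant\ell m$, and hence genus $\geqslant2$. In particular it contains a block of rank one. So some $\Aut(Y)$-translate of $f$ factors through $\iota$, which proves surjectivity.

Two blocks of rank one in a common block $K\subset L_f$ are conjugate under the automorphisms of the summand $X^{\rk K}$ in $Y\cong Y_K\oplus X^{\rk K}$. These automorphisms fix $f$. As $U(L_f)$ is connected, the stabilizer of $f$ in $\Aut(Y)$ is transitive on the blocks of rank one in $L_f$.

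Suppose now that $\iota f_1=\gamma\iota f_2$ with $\gamma\in\Aut(Y)$. Both $B$ and $\gamma^*B$ lie in $L_{\iota f_2}$. After multiplying $\gamma$ by an element of the stabilizer of $\iota f_2$, we may assume that $\gamma^*B=B$. Then $\gamma\iota=\iota\gamma'$ with $\gamma'\in G_{n-w}$, and $f_1=\gamma'f_2$. This proves injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(1)]
We show by induction on $d\leqslant w$ that an admissible module $M$ of level $\leqslant d$, presented in finite degree, has $\reg M\leqslant s+d$. If $d=-1$, then (A2) gives $\overline M_n=0$ for $n\geqslant s$. By (A1), $M$ vanishes in degrees $\geqslant s$, and Lemma \ref{bounded} applies.

For $d\geqslant0$, Lemmas \ref{nilpotent} and \ref{constant} give a map $\theta:M\to\Psi_dM\to F'$ with $\reg F'\leqslant d$. By Lemma \ref{admissible}, $F'$ is admissible. So the kernel and cokernel of $\theta$ are admissible. They are presented in finite degree by Corollary \ref{cor1}, and have level $\leqslant d-1$ by Lemma \ref{drop}. Hence both have regularity $\leqslant s+d-1$. It follows that $\reg(\im\theta)\leqslant s+d$, and then that $\reg M\leqslant s+d$.

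A module presented in degree $\leqslant r$ is admissible and has level $\leqslant w$. Since $s+w=\ell(\ell+2)r+\ell+1$, the proof is complete.
\end{proof}

\subsection{The describing characteristic}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
Let $P(V)=\F_p[V]$ be the group algebra of the underlying additive group of $V$, and let $I$ be its augmentation ideal. Tensor products are taken pointwise. Lemma \ref{perm} gives $\reg P^{\otimes j}\leqslant j$: for a $j$-tuple of vectors, take the marking of all elements of $E(V)$ whose $V^*$-component vanishes on the tuple.

The module $I^a$ is a quotient of $P^{\otimes a}$, through the map $[v_1]\otimes\dots\otimes[v_a]\mapsto\prod([v_i]-1)$. Consider the complex $(P\to P/I^a)^{\otimes a}$. Each term is a finite sum of quotients of $P^{\otimes a}$ by sums of images of $P^{\otimes(2a-1)}$. So each term is finitely generated and presented in degree $\leqslant2a-1$.

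Let $\rho$ be the largest regularity of a term. The complex is a right resolution of $(I^a)^{\otimes a}$ of length $a$, so $t_0((I^a)^{\otimes a})\leqslant\rho+a$. Multiplication maps $(I^a)^{\otimes a}$ onto $I^{a^2}$. Since $P(V)$ is a polynomial ring in $\dim_{\F_p}V$ variables modulo their $p$-th powers, $I^{a^2}(V)\neq0$ exactly when $a^2\leqslant(p-1)\dim_{\F_p}V$. Finally $\dim_{\F_p}V\leqslant2\deg V\cdot\log_pq$. Therefore
\[
\rho+a\geqslant t_0(I^{a^2})\geqslant\frac{a^2}{2(p-1)\log_pq}.\qedhere
\]
\end{proof}

\section{Categories of surjections}\label{surjections}

We prove Theorem \ref{main3} by combining the shift functor of \cite{GL1} and the noetherian induction of \cite{GL3} with a filtration by initial terms in the spirit of \cite{SS}. \emph{In this section $\bk$ is commutative and noetherian.}

\subsection{Words with constants}
For $m\geqslant0$, define a category $\W_m$ whose objects are the non-negative integers. A morphism $x\to y$ is a word of length $y$ in the alphabet
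\[
(\{c_1,\dots,c_m\}\sqcup\{1,\dots,x\})\times\Gamma
\]
in which each \emph{variable} $1,\dots,x$ occurs. The symbols $c_i$ are \emph{constants}. In the \emph{ordered} version, the first occurrences of the variables must be in increasing order. We treat both versions together.

To form $u\circ w$, replace each letter $(j,\gamma)$ of $u$, with $j$ a variable, by the $j$-th letter of $w$ with its label multiplied on the right by $\gamma$. Apart from the isolated object $0$, the category $\W_0$ is $\FS_\Gamma^{\op}$, or $\OS_\Gamma^{\op}$ in the ordered version.

We need two observations.
\begin{itemize}
\item[(W1)] \emph{The modules $P_x$ are noetherian.} Words with no constants, trivial labels and ordered first occurrences form a subcategory $\OS^{\op}$. Sort the words in $P_x$ by the list of their distinct letters in order of first occurrence. This shows that $P_x$ restricts to a finite sum of representable $\OS^{\op}$-modules, which are noetherian by \cite[Section 8.1]{SS}.
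\item[(W2)] \emph{The $\W_{m+1}$-module $P_x$ restricts to a free $\W_m$-module generated in degrees $\leqslant x+1$.} To see this, sort the words by whether $c_{m+1}$ occurs, and in the ordered version also by the place of its first occurrence among those of the variables. It follows that restriction preserves finite regularity.
\end{itemize}

Let $\iota(u)$ be the letter $(1,1)$ followed by $u$ with each variable $j$ renamed $j+1$. This defines a functor $\iota:\W_m\to\W_m$ with $\iota(x)=x+1$. Put $SM=M\circ\iota$. For a constant letter $a$, the words $a\,(1,1)\cdots(x,1)$ define a natural map $e_a:M\to SM$.

Sorting words by their first letter gives $SP_x=\bigoplus_aT_a$. If $a$ is constant, then $e_a:P_x\to T_a$ is an isomorphism. If $a=(j,\gamma)$ with $j$ a variable, delete the first letter, rename $(j,\gamma\gamma')$ as $(c_{m+1},\gamma')$, and renumber the other variables. This identifies $T_a$, when it is nonzero, with the restriction of the $\W_{m+1}$-module $P_{x-1}$. By (W2), $SP_x$ is free and generated in degrees $\leqslant x$.

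\begin{lemma}\label{step}
Let $M$ be a submodule of $P_x$, and let $DM=SM/\bigoplus_ae_aM$, the sum being over constant letters. Suppose that $t_j(M)\leqslant j+\rho$ for $j<i$, that $y\geqslant i+\rho$, and that $H_i(DM)(y)=0$. Then $H_i(M)(y+1)=0$.
\end{lemma}

\begin{proof}
Choose a free resolution $F_\bullet$ of $M$ with $F_j$ generated in degrees $\leqslant j+\rho$ for $j<i$. Then $SF_\bullet$ is a free resolution of $SM$ with the same property. The natural chain map $H_0(SF_\bullet)(y)\to H_0(F_\bullet)(y+1)$ is surjective, and its source vanishes in homological degree $i-1$. So $H_i(SM)(y)\to H_i(M)(y+1)$ is surjective.

This map kills the image of each $e_a$, since $e_a$ is induced by morphisms that raise the degree. These images span $H_i(SM)(y)$, because $H_i(DM)(y)=0$.
\end{proof}

\subsection{Finite regularity}

\begin{proof}[Proof of Theorem \ref{main3}]
A finitely generated module has a finite filtration by quotients of modules $P_x$. So it suffices to show that, for all $m$, every $\W_m$-submodule $M\subset P_x$ has finite regularity. We use induction on $x$, for all $m$ at once. By (W1), we may also assume the claim for submodules of $P_x$ strictly containing $M$.

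Order the letters with the constants first. Let $M_a\subset T_a$ be the projection of $SM\cap\bigoplus_{b\leqslant a}T_b$. If $a$ is constant, then $M\subset M_a\subset P_x$. So either $M_a=M$ or $M_a$ has finite regularity.

If $a$ is not constant, we claim that $M_a$ is a $\W_{m+1}$-submodule of $P_{x-1}$. Given a morphism $u$ of $\W_{m+1}$, replace $c_{m+1}$ by the variable $1$ in $\iota(u)$. The result is a morphism of $\W_m$ that preserves first letters and acts on $T_a$ as $u$ does. This proves the claim. By induction on $x$ and (W2), $M_a$ has finite regularity over $\W_m$.

Choose $c\geqslant0$ bounding the regularity of all these modules $M_a$, other than those with $a$ constant and $M_a=M$. The module $DM$ has a finite filtration with quotients $M_a/M$ for constant $a$ and $M_a$ for the other $a$.

We prove that $t_i(M)\leqslant i+c+1$ by induction on $i$. Let $y\geqslant i+c+1$. Then $H_{i-1}(M)(y)=0$, and $H_i(M_a)(y)=0$ for each $M_a$ covered by the bound $c$. Hence $H_i$ of each quotient of the filtration vanishes at $y$, and so $H_i(DM)(y)=0$. Lemma \ref{step} gives $H_i(M)(y+1)=0$, as required.
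\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The regularity of $M$ is finite by Corollary \ref{cor1}, Theorem \ref{main3}, or \cite{GL2,GL3}. Let $s\geqslant\reg M$. By Koszulity (\cite{GL1} or Lemma \ref{bounded}) we have $\reg(M/M_{\geqslant s})\leqslant s-1$, so $\reg M_{\geqslant s}\leqslant s$. The $i$-th term of a minimal projective resolution of $M_{\geqslant s}$ vanishes in degrees $<s+i$. It is therefore generated in degree exactly $s+i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cha} R. Charney, \textit{Homology stability for $\mathrm{GL}_n$ of a Dedekind domain}, Invent. Math. 56 (1980), 1--17.

\bibitem{CE} T. Church, J. Ellenberg, \textit{Homology of FI-modules}, Geom. Topol. 21 (2017), 2373--2418, arXiv:1506.01022.

\bibitem{CEF} T. Church, J. Ellenberg, B. Farb, \textit{FI-modules and stability for representations of symmetric groups}, Duke Math. J. 164 (2015), 1833--1910.

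\bibitem{Dj} A. Djament, \textit{Foncteurs en grassmanniennes, filtration de Krull et cohomologie des foncteurs}, M\'em. Soc. Math. Fr. 111 (2007).

\bibitem{GL1} W. L. Gan, L. Li, \textit{Koszulity of directed categories in representation stability theory}, arXiv:1411.5308.

\bibitem{GL2} W. L. Gan, L. Li, \textit{An inductive machinery for representations of categories with shift functors}, arXiv:1610.09081.

\bibitem{GL3} W. L. Gan, L. Li, \textit{Asymptotic behavior of representations of graded categories with inductive functors}, arXiv:1705.00882.

\bibitem{GL4} W. L. Gan, L. Li, \textit{Bounds on homological invariants of VI-modules}, arXiv:1710.10223.

\bibitem{GT} W. L. Gan, K. Ta, \textit{Bounding regularity of $\mathrm{VI}^m$-modules}, arXiv:2512.25010.

\bibitem{KL} W. van der Kallen, E. Looijenga, \textit{Spherical complexes attached to symplectic lattices}, arXiv:1001.0883.

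\bibitem{MPP} J. Miller, P. Patzt, D. Petersen, \textit{Representation stability, secondary stability, and polynomial functors}, arXiv:1910.05574.

\bibitem{MW} J. Miller, J. Wilson, \textit{Quantitative representation stability over linear groups}, arXiv:1709.03638.

\bibitem{Nag} R. Nagpal, \textit{VI-modules in nondescribing characteristic, part I}, Algebra Number Theory 13 (2019), 2151--2189.

\bibitem{PS} A. Putman, S. Sam, \textit{Representation stability and finite linear groups}, Duke Math. J. 166 (2017), 2521--2598, arXiv:1408.3694.

\bibitem{SS} S. Sam, A. Snowden, \textit{Gr\"obner methods for representations of combinatorial categories}, J. Amer. Math. Soc. 30 (2017), 159--203, arXiv:1409.1670.

\end{thebibliography}
\end{document}
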